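\documentclass[letterpaper]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A short proof of the rank theorem for hyperbolic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dowdall and Taylor proved that, for a large family of extensions of hyperbolic groups, rank is additive and minimal generating sets are standard up to Nielsen equivalence. This note gives a short proof of their theorem. In place of the Kapovich--Weidmann machinery, it uses one move on labelled graphs, the triangle inequality, and the local-to-global principle for quasigeodesics.
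\end{abstract}

\section{Introduction}

The \define{rank} of a finitely generated group is the least number of elements that generate it, and a generating set of that size is called \define{minimal}. A group extension is generated by generators of the kernel together with lifts of generators of the quotient. It is usually hard to tell whether fewer elements would do; indeed, no algorithm computes the rank of a hyperbolic group \cite{BMS}. The purpose of this note is to give a simple proof of a theorem of Dowdall and Taylor which settles the question for many extensions.

Consider an exact sequence $1\to H\to G\to\Gamma\to 1$ in which all three groups are infinite and hyperbolic. It has the \define{Scott--Swarup property} if the finitely generated subgroups of infinite index in $H$ are all quasiconvex in $G$. For $\Delta\le\Gamma$, write $G_\Delta$ for the preimage of $\Delta$ in $G$. Fix any finite generating set of $\Gamma$, and let $\ell_\Gamma(\delta)$ be the least wordlength of a conjugate of $\delta\in\Gamma$.

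\begin{theorem}[Dowdall--Taylor {\cite[Theorem 1.1]{DT}}]\label{th:main}
Suppose that the exact sequence $1\to H\to G\to\Gamma\to 1$ of infinite hyperbolic groups has the Scott--Swarup property and that $H$ is torsion-free. Given $r\ge 0$, there exists $N\ge 0$ such that
\[
\rank(G_\Delta)=\rank(H)+\rank(\Delta)
\]
whenever $\Delta\le\Gamma$ has rank at most $r$ and all its nontrivial elements satisfy $\ell_\Gamma(\delta)\ge N$. For such $\Delta$, each minimal generating tuple of $G_\Delta$ is Nielsen equivalent to a tuple $(Y,T)$ in which $Y$ is a minimal generating tuple of $H$ and $T$ projects to a minimal generating tuple of $\Delta$.
\end{theorem}

The theorem covers the hyperbolic extensions of closed surface groups and the hyperbolic extensions of free groups by convex cocompact subgroups of $\Out(F_n)$ \cite[Corollary 1.2]{DT}. Examples in \cite{DT} show that both the Scott--Swarup property and the absence of torsion are needed. The case of a closed orientable surface group with $\Gamma\cong\mathbb{Z}$ is due to Souto \cite{Souto}.

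We deduce Theorem~\ref{th:main} from a statement about arbitrary hyperbolic groups. Call a tuple a \define{quasiconvex basis} if it freely generates a quasiconvex subgroup.

\begin{theorem}\label{th:short}
Let $G$ be a hyperbolic group with a fixed finite generating set. For each $m\ge 1$ there is an $R\ge 0$ with the following property. If a tuple of at most $m$ elements is not a quasiconvex basis, then it is Nielsen equivalent to a tuple $(Y,T)$ such that $Y$ is not a quasiconvex basis and some conjugate of $Y$ has all entries of wordlength at most $R$.
\end{theorem}

This refines the dichotomy of Arzhantseva \cite{Arz} and Kapovich--Weidmann \cite{KW1}, which produces a single short element. In the setting of Theorem~\ref{th:main}, the tuple $Y$ lies in $H$ because it is short, and it generates $H$ because it is not a quasiconvex basis.

The proof in \cite{DT} rests on the main technical theorem of Kapovich and Weidmann \cite{KW2,KW3}, which concerns hulls of subgroups and partitioned tuples. It also uses Bestvina--Feighn accessibility to show that $G_\Delta$ does not split. Neither result is used here. We return instead to Souto's scheme, which was suggested by work of White \cite{White}: represent the tuple by a shortest graph, and enlarge a subgraph one short branch at a time until it ceases to be quasi-isometrically embedded.

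The difficulty in this scheme is to show that long branches do no harm (Lemma~\ref{lem:long}). Souto does this with angles and convex hulls in $\mathbb{H}^3$. Versions for hyperbolic groups appear in Kohav--Lazarovich \cite[\S5]{KL} and in the proof of Theorem~B of Lazarovich--Munro \cite{LM}, which is the shortest earlier treatment we know; see also \cite{WW}. The arguments of \cite{KL,LM} use more than one kind of folding move. They bound the cancellation at the ends of a long branch through a case analysis with Gromov products, thin triangles and the Morse lemma, and then apply the local-to-global principle.

Our simplification is that the cancellation never has to be bounded. If one accepts a multiplicative loss, then a single edge slide and the triangle inequality control any arc that a path crosses once (Lemma~\ref{lem:slide}). This step is valid in every finitely generated group. An arc that is crossed twice is handled by the local-to-global principle itself. Beyond textbook facts, the only outside input to Theorem~\ref{th:main} is the JSJ theory that identifies $H$ as a free or surface group. The original proof needs this too, and it can be skipped when $H$ is given as such a group.

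\medskip
\noindent\textbf{Acknowledgments}: Besides the general scheme, the closing count of generators and its use of the Hopf property come from \cite{Souto}. Shortening moves on labelled graphs go back to Arzhantseva and Ol'shanskii \cite{AO,Arz}, and the inequality $\abs{\alpha}\le\norm{p}$ in the proof of Lemma~\ref{lem:slide} is a variant of the folding inequalities in \cite{KL,LM}. The idea of passing to a power of a loop occurs in \cite[\S5]{KL}. The analysis of $H$ in Lemma~\ref{lem:kernel} is adapted from \cite[Lemma 3.1]{DT}.

\section{Setup}\label{sec:setup}

Let $G$ be a hyperbolic group, $S$ a nonempty finite symmetric generating set, and $X$ the Cayley graph. Wordlength is written $\abs{g}_S$, and $\#L$ is the number of entries of a tuple $L$. Two tuples are \define{Nielsen equivalent} if they are related by a sequence of moves that invert an entry, swap two entries, or multiply one entry by another. By Nielsen's theorem, any two bases of a free group of finite rank are Nielsen equivalent.

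We use three standard facts from \cite[III.$\Gamma$.3]{BH}. A subgroup of $G$ is quasiconvex if and only if it is finitely generated and quasi-isometrically embedded. Cyclic subgroups are quasiconvex. An infinite quasiconvex subgroup has finite index in its normalizer.

A \define{graph} will be a finite graph whose oriented edges are labelled by elements of $S$, with opposite orientations receiving inverse labels. Paths are edge paths, possibly trivial. A path is \define{reduced} if no edge is followed by its reverse; its label need not be a reduced word. For a path $p$, let $\abs{p}$ be its number of edges and let its \define{value} $\bar p\in G$ be the product of its labels. Let $\norm{p}$ be the length of a shortest \emph{nonempty} word in $S$ representing $\bar p$. Thus $\norm{p}\ge 1$ and $\abs{\bar p}_S\le\norm{p}\le\abs{\bar p}_S+2$. This convention absorbs all additive constants.

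\begin{definition}
Let $\lambda\ge 1$. A path $p$ is \define{$\lambda$--efficient} if $\abs{p}\le\lambda\norm{p}$. A graph is \define{$\lambda$--straight} if all its reduced paths are $\lambda$--efficient, and \define{straight} if it is $\lambda$--straight for some $\lambda$.
\end{definition}

In this language, the classical fact that local quasigeodesics in $X$ are quasigeodesics reads as follows.

\begin{theorem}[Local-to-global principle {\cite[Chapitre 3, Th\'eor\`eme 1.4]{CDP}}]\label{th:ltg}
For each $\lambda\ge 1$ there is an integer $\lambda^*\ge\lambda$, depending only on $\lambda$ and $(G,S)$, such that a path is $\lambda^*$--efficient whenever all its subpaths of length at most $\lambda^*$ are $\lambda$--efficient.
\end{theorem}

A connected graph $\Theta$ \define{carries} a tuple $L$ if the values of some basis of $\pi_1(\Theta,v)$ form a conjugate $gLg\inv$ of $L$. The choice of the vertex $v$ does not matter.

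\begin{lemma}\label{lem:dictionary}
A graph $\Theta$ carrying $L$ is straight if and only if $L$ is a quasiconvex basis.
\end{lemma}

\begin{proof}
The labels define a map from the vertices of the universal cover of $\Theta$ to $G$. It is $1$--Lipschitz and equivariant for the value homomorphism $\rho\colon\pi_1(\Theta,v)\to G$. Straightness says that this map, or equivalently $\rho$, is a quasi-isometric embedding. Since a free group has no nontrivial finite subgroup, this holds exactly when $\rho$ is injective with quasiconvex image.
\end{proof}

Every nonempty tuple $L$ is carried by a wedge of subdivided circles. A \define{minimal carrier} of $L$ is a graph $\Theta$ with the fewest edges among those carrying $L$. It has no vertex of valence one. Let $V$ be its set of vertices of valence at least three, or a single vertex if $\Theta$ is a circle. Then $V$ cuts $\Theta$ into paths, which we call \define{branches}; by Euler characteristic there are at most $3\,\#L$ of them. An \define{arc} is a subpath of a branch, in either direction. When we say that two paths share an edge, we disregard orientation.

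\begin{lemma}\label{lem:slide}
Let $p=\alpha q$ or $p=q\alpha$ be a path in a minimal carrier $\Theta$, where $\alpha$ is an arc sharing no edge with $q$. If $q$ is $\lambda$--efficient, then $p$ is $3\lambda$--efficient. In particular, taking $q$ trivial, every arc is $3$--efficient.
\end{lemma}

\begin{proof}
We may assume that $p=\alpha q$ with $\alpha$ nontrivial. Delete the interior of $\alpha$ from $\Theta$. This leaves $q$ intact, because the interior vertices of $\alpha$ have valence two. Now join the initial vertex of $p$ to its terminal vertex by a new segment $\alpha'$ of length $\norm{p}$ and value $\bar p$, and call the result $\Theta'$. In other words, slide the end of $\alpha$ along $q$.

The map $\Theta'\to\Theta$ that sends $\alpha'$ to $\alpha q$ and is the identity elsewhere is a homotopy equivalence, with homotopy inverse given by $\alpha\mapsto\alpha'q\inv$. It preserves the values of loops at the initial vertex of $p$, so $\Theta'$ carries the same tuple as $\Theta$. Minimality gives $\abs{\alpha}\le\norm{p}$. Therefore $\norm{q}\le\abs{\alpha}+\norm{p}\le 2\norm{p}$, and
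\[
\abs{p}=\abs{\alpha}+\abs{q}\le\norm{p}+\lambda\norm{q}\le 3\lambda\norm{p}.\qedhere
\]
\end{proof}

The next lemma is the heart of the argument.

\begin{lemma}\label{lem:long}
For each $\lambda\ge 1$ there is a constant $B=B(\lambda)$ with the following property. Let $\Theta$ be a minimal carrier, and let $Z\subset\Theta$ be the union of $V$ and some of the branches. If $Z$ is $\lambda$--straight and every branch outside $Z$ is longer than $B$, then $\Theta$ is straight.
\end{lemma}

\begin{proof}
Put $k=(3\lambda)^*$ and $B=(3k^2)^*$, and note that $9\lambda\le 3k^2$. By Theorem~\ref{th:ltg}, it suffices to show that each reduced path $p$ with $\abs{p}\le B$ is $3k^2$--efficient.

If $p$ misses $Z$, then it is an arc and we are done. Otherwise cut $p$ at its first and last visits to $Z$, obtaining $p=\alpha q\beta$. Here $\alpha$ and $\beta$ are arcs, possibly trivial, with no edges in $Z$. The path $q$ lies in $Z$, since $p$ is too short to cross a branch outside $Z$. If $\alpha$ and $\beta$ share no edge, then two applications of Lemma~\ref{lem:slide} show that $p$ is $9\lambda$--efficient.

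Suppose that they share an edge. Then $\alpha\inv$ and $\beta$ run into the same branch, and they enter it at the same end because $\abs{\alpha}+\abs{\beta}\le B$. So one is an initial segment of the other. After reversing $p$ if necessary, we have
\[
p=\alpha_0u,\qquad u=\beta\inv q\beta,
\]
where $\alpha_0$ is an arc sharing no edge with $u$. By Lemma~\ref{lem:slide}, it remains to show that $u$ is $k^2$--efficient.

Since $p$ is reduced, $q$ is a nontrivial reduced loop. Write $q=aca\inv$ with $c$ nontrivial and cyclically reduced, and set
\[
u_k=\beta\inv(ac^ka\inv)\beta .
\]
The middle part is a reduced path in $Z$ of length at least $k$, so a subpath of $u_k$ of length at most $k$ cannot extend beyond it on both sides. Such a subpath is therefore an arc, or a reduced path in $Z$ extended at one end by a possibly trivial arc with no edges in $Z$. It is $3\lambda$--efficient by Lemma~\ref{lem:slide}. Theorem~\ref{th:ltg} now shows that $u_k$ is $k$--efficient. The value of $u_k$ is $\bar u^{\,k}$, and hence
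\[
\abs{u}\le\abs{u_k}\le k\norm{u_k}\le k^2\norm{u}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:short}]
For each $D\ge 0$ there are only finitely many connected graphs with at most $D$ edges. Choose $\lambda(D)\ge 1$ so that the straight ones among them are $\lambda(D)$--straight. Define
\[
D_0=0,\qquad D_{i+1}=D_i+B(\lambda(D_i)),\qquad R=2D_{3m}.
\]

Suppose that $\#L\le m$ and that $L$ is not a quasiconvex basis. By Lemma~\ref{lem:dictionary}, a minimal carrier $\Theta$ of $L$ is not straight. Starting from $Z_0=V$, we construct subgraphs $Z_i$ with at most $D_i$ edges. If all components of $Z_i$ are straight, then $Z_i$ is $\lambda(D_i)$--straight, so Lemma~\ref{lem:long} provides a branch outside $Z_i$ of length at most $B(\lambda(D_i))$. Add it to form $Z_{i+1}$. There are at most $3m$ branches, so for some $i\le 3m$ the graph $Z_i$ has a component $Z$ that is not straight.

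Choose a vertex $v$ and a maximal tree in $Z$, and extend the latter to a maximal tree of $\Theta$. This gives a basis of $\pi_1(\Theta,v)$ containing a basis of $\pi_1(Z,v)$ made of loops of length at most $2D_i\le R$. Let $(Y',T')$ be the tuple of values, with $Y'$ coming from $Z$. By Lemma~\ref{lem:dictionary}, $Y'$ is not a quasiconvex basis. By Nielsen's theorem, $(Y',T')$ is Nielsen equivalent to a conjugate $gLg\inv$. The tuples $Y=g\inv Y'g$ and $T=g\inv T'g$ are as required.
\end{proof}

\section{Proof of the main result}

From now on, let
\[
1\longrightarrow H\longrightarrow G\overset{\varphi}{\longrightarrow}\Gamma\longrightarrow 1
\]
satisfy the hypotheses of Theorem~\ref{th:main}. To identify $H$, we need the following standard consequence of the canonical JSJ decomposition \cite{Bow}, together with Paulin's theorem \cite{Pau} and Rips theory \cite{BF}; see \cite[\S1 and \S5]{Lev} for an account.

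\begin{theorem}\label{th:jsj}
Let $K$ be a one-ended torsion-free hyperbolic group with $\Out(K)$ infinite. Then either $K$ is the fundamental group of a closed surface, or $K$ has a nontrivial splitting as a finite graph of groups with infinite cyclic edge groups whose conjugacy classes are permuted by $\Out(K)$.
\end{theorem}

\begin{lemma}\label{lem:kernel}
The extension has the following properties.
\begin{enumerate}
\item[(i)] No subgroup of $G$ that contains $H$ is both free and quasiconvex.
\item[(ii)] Every proper subgroup $U$ of $H$ with $\rank(U)\le\rank(H)$ is free and quasiconvex in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgroup $H$ is infinite, normal and of infinite index, so it is not quasiconvex in $G$. Finitely generated subgroups of a free group of finite rank are quasi-isometrically embedded in it. Hence $H$ cannot lie in a free quasiconvex subgroup of $G$, which proves (i).

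For (ii), we begin with an observation.
\begin{itemize}
\item[$(*)$] If $A\le H$ is nontrivial, finitely generated and of infinite index, then the $H$--conjugacy class of $A$ has infinite orbit under $\Out(H)$.
\end{itemize}
Otherwise the stabilizer $H\cdot N_G(A)$ of this class would have finite index in $G$. Then $\varphi(N_G(A))$ would be infinite, and $A$ would have infinite index in its normalizer $N_G(A)$. This is impossible, since $A$ is infinite and, by the Scott--Swarup property, quasiconvex.

Suppose that $H$ is not free. Its Grushko decomposition then has a noncyclic freely indecomposable factor, and $\Out(H)$ permutes the finitely many conjugacy classes of such factors. Proper free factors have infinite index, so by $(*)$ this factor is $H$ itself. Thus $H$ is one-ended, by Stallings' theorem. Applying $(*)$ to any infinite cyclic subgroup shows that $\Out(H)$ is infinite, and $(*)$ also excludes the splitting in Theorem~\ref{th:jsj}. So $H$ is a closed surface group.

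Thus $H$ is free or a closed surface group. It is torsion-free and hyperbolic, and it is not cyclic because it is not quasiconvex. Hence $\chi(H)<0$. A subgroup of finite index $d$ has rank $1-d\chi(H)$ in the free case and $2-d\chi(H)$ in the surface case, orientable or not. This exceeds $\rank(H)$ when $d>1$, so $U$ has infinite index. It is therefore free, being the fundamental group of a graph or of a noncompact surface, and it is quasiconvex by the Scott--Swarup property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $R$ be given by Theorem~\ref{th:short} for an integer $m\ge\rank(H)+r$, and set
\[
N=1+\max\{\ell_\Gamma(\varphi(g)) : g\in G,\ \abs{g}_S\le R\}.
\]
Let $\Delta$ be as in the statement and let $L$ be a minimal generating tuple of $G_\Delta$. Then $\#L\le\rank(H)+\rank(\Delta)\le m$, and $L$ is not a quasiconvex basis, by Lemma~\ref{lem:kernel}(i). Let $(Y,T)$ be the Nielsen equivalent tuple provided by Theorem~\ref{th:short}.

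Each entry $y$ of $Y$ has $\varphi(y)\in\Delta$ and $\ell_\Gamma(\varphi(y))<N$, so $\varphi(y)=1$. Hence $U=\langle Y\rangle$ lies in $H$ and $\varphi(T)$ generates $\Delta$. It follows that
\[
\#T\ge\rank(\Delta)\qquad\text{and}\qquad \#Y=\#L-\#T\le\rank(H).
\]
Moreover $\rank(U)=\#Y$, since otherwise $G_\Delta$ could be generated by fewer than $\#L$ elements.

If $U\ne H$, then $U$ is free and quasiconvex by Lemma~\ref{lem:kernel}(ii). Free groups of finite rank are Hopfian, so the minimal generating tuple $Y$ of $U$ would be a quasiconvex basis, which it is not. Therefore $U=H$ and $\#Y=\rank(H)$. The bound $\#L\le\rank(H)+\rank(\Delta)$ now forces $\#T=\rank(\Delta)$. So $\rank(G_\Delta)=\rank(H)+\rank(\Delta)$, and $(Y,T)$ has the required form.
\end{proof}

\begin{thebibliography}{KW3}

\bibitem[Arz]{Arz}
G.~N. Arzhantseva, \emph{A dichotomy for finitely generated subgroups of word hyperbolic groups}, in Topological and asymptotic aspects of group theory, Contemp. Math. 394, Amer. Math. Soc., 2006, 1--10.

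\bibitem[AO]{AO}
G.~N. Arzhantseva and A.~Yu. Ol'shanskii, \emph{The class of groups all of whose subgroups with lesser number of generators are free is generic}, Math. Notes 59 (1996), 350--355.

\bibitem[BMS]{BMS}
G.~Baumslag, C.~F. Miller III and H.~Short, \emph{Unsolvable problems about small cancellation and word hyperbolic groups}, Bull. London Math. Soc. 26 (1994), 97--101.

\bibitem[BF]{BF}
M.~Bestvina and M.~Feighn, \emph{Stable actions of groups on real trees}, Invent. Math. 121 (1995), 287--321.

\bibitem[Bow]{Bow}
B.~H. Bowditch, \emph{Cut points and canonical splittings of hyperbolic groups}, Acta Math. 180 (1998), 145--186.

\bibitem[BH]{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[CDP]{CDP}
M.~Coornaert, T.~Delzant and A.~Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

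\bibitem[DT]{DT}
S.~Dowdall and S.~J. Taylor, \emph{Rank and Nielsen equivalence in hyperbolic extensions}, arXiv:1706.02368.

\bibitem[KW1]{KW1}
I.~Kapovich and R.~Weidmann, \emph{Nielsen methods and groups acting on hyperbolic spaces}, Geom. Dedicata 98 (2003), 95--121.

\bibitem[KW2]{KW2}
I.~Kapovich and R.~Weidmann, \emph{Freely indecomposable groups acting on hyperbolic spaces}, Internat. J. Algebra Comput. 14 (2004), 115--171.

\bibitem[KW3]{KW3}
I.~Kapovich and R.~Weidmann, \emph{Kleinian groups and the rank problem}, Geom. Topol. 9 (2005), 375--402.

\bibitem[KL]{KL}
J.~Kohav and N.~Lazarovich, \emph{Ascending chains of free quasiconvex subgroups}, arXiv:2405.13534.

\bibitem[LM]{LM}
N.~Lazarovich and Z.~Munro, \emph{On intersections of locally quasiconvex subgroups}, arXiv:2608.15747.

\bibitem[Lev]{Lev}
G.~Levitt, \emph{Automorphisms of hyperbolic groups and graphs of groups}, Geom. Dedicata 114 (2005), 49--70.

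\bibitem[Pau]{Pau}
F.~Paulin, \emph{Outer automorphisms of hyperbolic groups and small actions on $\mathbb{R}$-trees}, in Arboreal group theory, Math. Sci. Res. Inst. Publ. 19, Springer, 1991, 331--343.

\bibitem[Sou]{Souto}
J.~Souto, \emph{The rank of the fundamental group of certain hyperbolic $3$--manifolds fibering over the circle}, in The Zieschang Gedenkschrift, Geom. Topol. Monogr. 14 (2008), 505--518.

\bibitem[WW]{WW}
R.~Weidmann and T.~Weller, \emph{Foldings in relatively hyperbolic groups}, arXiv:2403.17686.

\bibitem[Whi]{White}
M.~E. White, \emph{Injectivity radius and fundamental groups of hyperbolic $3$--manifolds}, Comm. Anal. Geom. 10 (2002), 377--395.

\end{thebibliography}

\end{document}
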